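\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fS}{\mathfrak S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Co}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{Rk}{Remark}

\begin{document}

\title[Finite-time stabilization in several dimensions]{Finite-time stabilization by linear boundary feedback in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transparent boundary condition brings a vibrating string to rest in finite time. We ask whether a linear, time-invariant boundary feedback, possibly nonlocal, can do the same in dimension $d\ge2$. For the wave equation with square integrable controls the answer is negative in every smooth bounded domain: the closed-loop eigenvalues always obey Weyl's law. With controls valued in the trace space $H^{-1/2}$ the answer is positive, at every time at which the equation is controllable. The second result is a special case of an abstract equivalence between null controllability and linear finite-time stabilizability. It implies that the heat equation can be brought to rest in any prescribed time by a linear, time-invariant feedback acting on any open part of the boundary if $d\ge 2$, whereas this is impossible if $d=1$. The Schr\"odinger equation and semilinear wave equations are also treated.
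\end{abstract}

\maketitle

\section{Introduction}

In finite dimension, a time-invariant feedback law that drives a system to its equilibrium in finite time cannot be Lipschitz continuous there \cite{BB}, let alone linear. Some partial differential equations escape this rule. Every finite energy solution of
\begin{equation}\label{string}
\partial_t^2y-\partial_x^2y=0\ \text{ for }0<x<1,\qquad y(t,0)=0,\qquad \partial_xy(t,1)=u(t):=-\partial_ty(t,1)
\end{equation}
vanishes for $t\ge2$. The feedback in \eqref{string} is linear and independent of time, the control $u$ is square integrable, and $2$ is the minimal control time. Solutions that disappear under local dissipative boundary conditions were studied by Majda \cite{Majda}.

Perrollaz and Rosier \cite{PR} took such transparent conditions as the starting point for a theory of finite-time stabilization of PDE, and extended them to quasilinear $2\times2$ systems of conservation laws on trees. Much is now known for hyperbolic systems in one space dimension. See \cite{APR} for networks of strings, \cite{CVKB,CHO,CN19,HO} for linear balance laws, \cite{CN20} for quasilinear systems in optimal time, and the survey \cite{HOsurvey}. All these works rest on a reduction to finitely many transport equations.

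When no such reduction is available, the known results are of a different nature. For reversible systems, exact controllability gives linear feedback laws with arbitrarily large, but finite, decay rates \cite{Komornik}. Extinction in finite time has been obtained with gains that depend on time, as in \cite{CN17,Xiang} for the heat equation, or with nonlinear laws that are singular at the origin \cite{PCR}. To our knowledge, the following question has remained open, even for the wave equation in a disc: \emph{is there, in several space dimensions, a linear time-invariant boundary feedback under which all solutions vanish in finite time?}

The purpose of this paper is to answer this question. We write a boundary control system in the usual abstract form
\begin{equation}\label{sys}
\dot x=A(x-Du),
\end{equation}
where $A$ is the generator with homogeneous boundary conditions and $Du$ is the stationary state with boundary datum $u$. The answer turns out to depend on the compactness of $D$.

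Our first main result (Theorem \ref{main1}) concerns the case where $D$ is not compact. In dimension $d\ge2$, this is what happens when $u$ ranges over the full trace space of the stationary states. We assume that the system is reversible, or null controllable in arbitrarily small time. Then null controllability in time $T$ is equivalent to the existence of a linear feedback whose closed-loop semigroup vanishes at the same time $T$. As in \eqref{string}, the law reads $u=-\frac{d}{dt}Fx$ with a bounded operator $F$.

Our second main result (Theorem \ref{main2}) goes in the opposite direction. If $D$ belongs to a suitable Schatten class, then no linear feedback can change the leading term of the eigenvalue counting function. Since the generator of a semigroup that vanishes in finite time has no spectrum, finite-time stabilization is then impossible. By Theorem \ref{main3}, both conclusions about finite-time stabilization pass to reversible semilinear systems with differentiable feedback laws.

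These results have the following consequences in a smooth bounded domain $\Omega\subset\R^d$.
\begin{enumerate}
\item For the wave equation with $d\ge2$, no linear feedback with controls in $L^2((0,T)\times\partial\Omega)$ gives extinction in finite time. In this sense \eqref{string} is a one-dimensional phenomenon. The same holds for controls in $L^2(0,T;H^{-\sigma}(\partial\Omega))$ with $\sigma<1/(2d)$.
\item For $\sigma=1/2$, such a feedback exists, with no loss on the control time. With Dirichlet controls, the closed-loop system is isomorphic to a transport equation.
\item The heat equation is finite-time stabilizable by a linear boundary feedback if and only if $d\ge2$. In that case the extinction time and the controlled part of the boundary are arbitrary. A similar statement holds for the Schr\"odinger equation.
\end{enumerate}
The feedback laws that we construct are nonlocal, and they are obtained by an induction rather than by a formula. We do not settle the range $1/(2d)\le\sigma<1/2$, and we do not treat quasilinear systems.

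Let us say where the tools come from. As in the backstepping method and its Fredholm variants \cite{CVKB,CL,CHO}, we look for an isomorphism between the closed-loop system and a target system. Our target is the translation semigroup on a space of trajectories that end at zero. Evaluation at time $0$ maps this space onto the state space, but it has a large kernel, since null controls are far from unique. The main idea is to record this kernel in the state itself, as the amplitudes of highly oscillating stationary states. To modulate these amplitudes we use the first two terms of the series familiar from the flatness approach \cite{MRR}. For bounded operators, spectrum assignment under exact controllability is classical \cite{Takahashi}. Theorem \ref{main2} is in the tradition of results on the stability of spectral asymptotics under weak non-selfadjoint perturbations \cite{GK1,MM}, and it relies on a theorem of Matsaev. What is new there is that square integrability of the controls alone forces the perturbation to be weak.

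Section 2 contains the definitions and the facts that we quote from operator theory. The finite-time stabilizers are constructed in Section 3, and the obstructions are proved in Section 4. Section 5 deals with semilinear systems, and Section 6 with the wave, heat and Schr\"odinger equations.

\section{Some background about boundary control systems}

\subsection{Notations}
All Hilbert spaces are separable, and inner products are linear in the first variable. The spaces may be real or complex, and they are complexified when spectra are discussed. All semigroups are strongly continuous. Throughout the paper, $X\ne\{0\}$ and $U$ are Hilbert spaces, $D\in\cL(U,X)$, and $A$ is the generator of a semigroup $e^{tA}$ on $X$. We assume that
\begin{equation}\label{compact}
A\text{ is invertible and }A^{-1}\text{ is compact.}
\end{equation}
The domain of a generator $G$ is denoted by $\operatorname{Dom}G$ and carries the graph norm.

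A \emph{trajectory} of \eqref{sys} on $I=[0,T]$ or $I=\R^+$ is a pair $(x,u)\in C(I;X)\times L^2_{loc}(I;U)$ such that
\begin{equation}\label{traj}
A^{-1}\big(x(t)-x(0)\big)=\int_0^t\big(x(s)-Du(s)\big)\,ds,\qquad t\in I.
\end{equation}
This is the usual notion of weak solution, with control operator $B=-AD$ (see \cite[Chapter 10]{TW}). Trajectories can be added, translated and concatenated. Those with $u=0$ are given by $x(t)=e^{tA}x(0)$.

\subsection{Linear feedback laws}
Let $\Sigma$ be a semigroup with generator $G$. An operator $\kappa\in\cL(\operatorname{Dom}G,U)$ is \emph{admissible} for $\Sigma$ if
\[
\int_0^1\|\kappa\Sigma(t)\xi\|^2dt\le C\|\xi\|^2,\qquad \xi\in\operatorname{Dom}G.
\]
The same estimate then holds on every bounded time interval.

\begin{defi}\label{deffb}
A \emph{linear feedback} for \eqref{sys} is a pair $(S,K)$, where $S$ is a semigroup on $X$ with generator $A_K$, the operator $K\in\cL(\operatorname{Dom}A_K,U)$ is admissible for $S$, and
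\begin{equation}\label{fb}
A^{-1}A_Kx=x-DKx,\qquad x\in\operatorname{Dom}A_K.
\end{equation}
It is a \emph{linear stabilizer in time $T$} if $S(T)=0$.
\end{defi}

Identity \eqref{fb} says that $A_Kx=A(x-DKx)$. This is the form in which boundary feedback laws arise in optimal control \cite{FLT}. No locality, boundedness or dissipativity is required. By density, each $x_0\in X$ gives a trajectory $(S(\cdot)x_0,KS(\cdot)x_0)$, which we call the \emph{closed-loop trajectory}. If $S(T)=0$, then
\begin{equation}\label{entire}
(z-A_K)^{-1}=\int_0^Te^{-zt}S(t)\,dt\qquad\text{for all }z\in\C,
\end{equation}
so that $A_K$ has empty spectrum. The next proposition shows that such a feedback is a boundary condition which determines the solution.

\begin{prop}\label{propF}
Let $(S,K)$ be a linear feedback with $A_K$ invertible, and set $F=-KA_K^{-1}\in\cL(X,U)$. Then the closed-loop trajectory is the only trajectory with $x(0)=x_0$ that satisfies
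\begin{equation}\label{law}
u(t)=-\frac{d}{dt}Fx(t)
\end{equation}
in the sense of distributions.
\end{prop}

\begin{proof}
The closed-loop trajectory satisfies \eqref{law} if $x_0\in\operatorname{Dom}A_K$, hence for all $x_0$ by density. By \eqref{fb},
\begin{equation}\label{inverse}
A_K^{-1}=A^{-1}-DF.
\end{equation}
Thus \eqref{traj} and \eqref{law} give $A_K^{-1}(x(t)-x_0)=\int_0^tx(s)\,ds$, which characterizes $x(t)=S(t)x_0$.
\end{proof}

\subsection{Null controllability}
In the applications, an arbitrary $u\in L^2(0,T;U)$ need not produce a state that is continuous in $X$, and null controls are taken in a smaller space. We use a formulation which does not depend on the choice of that space.

\begin{defi}
System \eqref{sys} has the \emph{null controllability property} $(C_T)$ if there is a Hilbert space $\cT$ of trajectories on $\R^+$ vanishing for $t\ge T$, continuously embedded in $C_b(\R^+;X)\times L^2(\R^+;U)$, such that
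\begin{enumerate}
\item the translations $\Sigma_0(t)(x,u)=(x(t+\cdot),u(t+\cdot))$ form a semigroup on $\cT$;
\item every $x_0\in X$ is the initial state of an element of $\cT$.
\end{enumerate}
\end{defi}

Note that $\Sigma_0(T)=0$. The usual notions of null controllability imply $(C_T)$, by the following proposition, which is proved in the appendix.

\begin{prop}\label{propC}
Let $\cU$ be one of the following spaces:
\begin{enumerate}
\item[(a)] $L^2(0,T;U_0)$, where $U_0$ is a Hilbert space continuously embedded in $U$, such that every $u\in L^2(0,T;U_0)$ is the control of a trajectory on $[0,T]$ with $x(0)=0$;
\item[(b)] $\{u\in H^1(0,T;U);\ u(T)=0\}$.
\end{enumerate}
If every $x_0\in X$ can be steered to $0$ in time $T$ by a control in $\cU$, then $(C_T)$ holds, and one can take for $\cT$ the space of all these trajectories, with the norm $(\|x(0)\|^2+\|u\|_\cU^2)^{1/2}$.
\end{prop}

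\subsection{Compact operators}\label{seccompact}
We denote by $s_1(V)\ge s_2(V)\ge\cdots$ the singular values of a compact operator $V$, and we write $V\in\fS_p$ if $(s_j(V))\in\ell^p$. We set $\Re V=(V+V^*)/2$. A \emph{Volterra operator} is a compact operator with spectrum $\{0\}$. The following facts are classical.
\begin{enumerate}
\item[(F1)] \cite[Chapters II, III]{GK1} The product of an operator in $\fS_p$ and an operator in $\fS_r$ lies in $\fS_q$, where $1/q=1/p+1/r$. If $V\in\fS_q$ with $q\ge1$ and $(e_j)$ is orthonormal, then $(\la Ve_j,e_j\ra)\in\ell^q$.
\item[(F2)] (Ky Fan, \cite[Chapter II, \S2]{GK1}) If $\beta>0$, $j^\beta s_j(V)\to a$ and $j^\beta s_j(V')\to0$, then $j^\beta s_j(V+V')\to a$.
\item[(F3)] (Schur decomposition, \cite{West}, \cite[Chapter I, \S4]{GK1}) Let $V$ be compact, with nonzero eigenvalues $\mu_j$ repeated according to algebraic multiplicity. There is an orthonormal family $(e_j)$ such that $\la Ve_j,e_j\ra=\mu_j$ and $V-\sum_j\mu_j\la\cdot,e_j\ra e_j$ is a Volterra operator.
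\item[(F4)] (Matsaev, \cite[Chapter III, \S6]{GK2}) If $V$ is a Volterra operator and $\Re V\in\fS_q$ with $1<q<\infty$, then $V\in\fS_q$.
\item[(F5)] \cite[Chapter V, \S5]{GK1} If $V\in\fS_1$ is a Volterra operator, then $\|(I-zV)^{-1}\|\le\prod_j(1+|z|s_j(V))$ for all $z\in\C$.
\end{enumerate}

\section{Finite-time stabilization by a linear feedback}

In this section we assume that at least one of the following conditions holds:
\begin{enumerate}
\item[(H1)] $A$ generates a group;
\item[(H2)] for all $\tau>0$ and $x_0\in X$, there is a trajectory with $x(0)=x_0$ and $x(\tau)=0$.
\end{enumerate}

\begin{thm}\label{main1}
Assume \textup{(H1)} or \textup{(H2)}, assume that $D$ is not compact, and let $T>0$. Then \eqref{sys} has a linear stabilizer in time $T$ if and only if $(C_T)$ holds.

More precisely, let $\cT$ and $\Sigma_0$ be as in $(C_T)$, and let $\Sigma_1$ be any semigroup on a Hilbert space $H_1$, possibly $H_1=\{0\}$. Then there are a linear feedback $(S,K)$ and an isomorphism $W:\cT\oplus H_1\to X$ such that
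\[
S(t)=W\big(\Sigma_0(t)\oplus\Sigma_1(t)\big)W^{-1},\qquad t\ge0.
\]
\end{thm}

The generator of $\Sigma_0$ has empty spectrum. Choosing for $\Sigma_1$ a diagonal semigroup, we obtain a pole placement theorem.

\begin{Co}\label{poles}
Let $X$ be complex. Under the assumptions of Theorem \ref{main1} and $(C_T)$, every closed subset of a half-plane $\{\Re z\le\omega\}$ is the spectrum of $A_K$ for some linear feedback.
\end{Co}

The necessity of $(C_T)$ is immediate: the closed-loop trajectories of a linear stabilizer, normed by $\|x(0)\|$, form a suitable space $\cT$. The sufficiency is the case $H_1=\{0\}$ of the second assertion, which we now prove.

\subsection{Reduction to an operator equation}
Let $\Sigma$ be a semigroup with generator $G$ on a Hilbert space $H$. We call $(W,\kappa)\in\cL(H,X)\times\cL(\operatorname{Dom}G,U)$ an \emph{intertwining pair} for $\Sigma$ if $\kappa$ is admissible for $\Sigma$ and
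\begin{equation}\label{syl}
A^{-1}WG\xi-W\xi+D\kappa\xi=0,\qquad\xi\in\operatorname{Dom}G.
\end{equation}
These pairs form a vector space. The next lemma does not use (H1), (H2) or the noncompactness of $D$.

\begin{lem}\label{lem1}
\textup{(i)} If $(W,\kappa)$ is an intertwining pair and $W$ is an isomorphism, then $(W\Sigma W^{-1},\kappa W^{-1})$ is a linear feedback.

\textup{(ii)} Let $\cT$ be as in $(C_T)$, and set $W_0(x,u)=x(0)$. Then there is $\kappa_0$ such that $(W_0,\kappa_0)$ is an intertwining pair for $\Sigma_0$.
\end{lem}

\begin{proof}
The generator of $W\Sigma W^{-1}$ is $WGW^{-1}$, so \eqref{syl} is the same as \eqref{fb}. This proves (i).

For (ii), let $G_0$ be the generator of $\Sigma_0$. Define $F_0\in\cL(\cT,U)$ by $F_0(x,u)=\int_0^\infty u\,dt$, and set $\kappa_0=-F_0G_0$. Let $\xi=(x,u)\in\operatorname{Dom}G_0$. Differentiating $F_0\Sigma_0(t)\xi=\int_t^\infty u\,ds$, we get $u(t)=\kappa_0\Sigma_0(t)\xi$ for a.e.\ $t$. Hence $\kappa_0$ is admissible and $u$ is continuous. Moreover $x(t)=W_0\Sigma_0(t)\xi$ is of class $C^1$, and \eqref{syl} follows by differentiating \eqref{traj} at $t=0$.
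\end{proof}

From now on $H=\cT\oplus H_1$ and $\Sigma=\Sigma_0\oplus\Sigma_1$. We extend $W_0$ and $\kappa_0$ by zero on the second component. Then $(W_0,\kappa_0)$ is an intertwining pair for $\Sigma$, and $W_0$ is onto. We shall add other intertwining pairs to it so as to remove the kernel of $W_0$.

\subsection{Modulation of stationary states}
Since $D$ is not compact, the spectral theorem for $D^*D$ provides $\delta>0$ and a closed subspace $U_1\subset U$ of infinite dimension such that
\begin{equation}\label{below}
\|Dv\|\ge\delta\|v\|,\qquad v\in U_1.
\end{equation}
Thus $N=DU_1$ is a closed subspace of $X$ of infinite dimension. In the examples, the unit vectors $h\in N$ for which $A^{-1}h$ is small are harmonic functions concentrated near the boundary. We show that the amplitude of such a state can be made to follow any linear functional of $\Sigma(t)\xi$, up to a small error.

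\begin{lem}\label{lem2}
For each $\tau\in(0,T)$ there is $C_\tau>0$ with the following property. For every $g\in X$ there are $z\in L^1(0,T;X)$ and $w\in L^1(0,T;U)$ such that $\|z\|_{L^1}+\|w\|_{L^1}\le C_\tau\|g\|$ and
\begin{equation}\label{impulse}
\int_0^T\big(\varphi'A^{-1}z-\varphi z+\varphi Dw\big)\,ds=-\varphi(\tau)A^{-1}g\qquad\text{for all scalar }\varphi\in C^1([0,T]).
\end{equation}
\end{lem}

\begin{proof}
We first find a trajectory $(x,u)$ on $[0,T]$ with
\begin{equation}\label{ends}
x(0)=0,\qquad x(T)=e^{\tau A}g.
\end{equation}
Under (H1), we subtract from the free trajectory $e^{(t-T+\tau)A}g$ an element of $\cT$ with the same initial state. Under (H2), we take $(x,u)=0$ on $[0,T-\tau]$. On $[T-\tau,T]$ we take the same free trajectory, minus a trajectory going from $g$ to $0$.

The triples $(g,x,u)$ satisfying \eqref{traj} and \eqref{ends} form a closed subspace of $X\times C([0,T];X)\times L^2(0,T;U)$, and its projection on the first factor is onto. By the open mapping theorem, $(x,u)$ can be chosen of norm at most $C\|g\|$, with $C$ depending on $\tau$. Set
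\[
z(s)=x(T-s)-\mathbf 1_{\{s<\tau\}}e^{(\tau-s)A}g,\qquad w(s)=u(T-s).
\]
Then $z(0)=z(T)=0$ and $z(\tau^+)-z(\tau^-)=g$. On both sides of $\tau$, the function $A^{-1}z$ is absolutely continuous, with derivative $-z+Dw$. An integration by parts gives \eqref{impulse}.
\end{proof}

\begin{lem}\label{lem3}
Let $e\in H$ and $\varepsilon>0$. There is $\eta>0$ with the following property. If $v\in U_1$ and $h=Dv$ satisfy $\|h\|=1$ and $\|A^{-1}h\|\le\eta$, then there is an intertwining pair $(W,\kappa)$ with $\kappa\in\cL(H,U)$ and
\[
\|W-\la\cdot,e\ra h\|_{\cL(H,X)}+\|\kappa-\la\cdot,e\ra v\|_{\cL(H,U)}\le\varepsilon.
\]
\end{lem}

\begin{proof}
The adjoint semigroup is strongly continuous, and $\operatorname{Dom}(G^*)^2$ is dense. Hence there are $e^0\in\operatorname{Dom}(G^*)^2$ and $\tau\in(0,T)$ such that $e'=\Sigma(\tau)^*e^0$ satisfies
\[
(1+\delta^{-1})\|e'-e\|\le\varepsilon/2.
\]
Set $f=(G^*)^2e^0$. These choices do not depend on $h$. Let $g=A^{-1}h$, let $z$ and $w$ be given by Lemma \ref{lem2}, and define
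\begin{align*}
W\xi&=\la\xi,e'\ra h+\la\xi,G^*e'\ra g+\int_0^T\la\Sigma(s)\xi,f\ra z(s)\,ds,\\
\kappa\xi&=\la\xi,e'\ra v+\int_0^T\la\Sigma(s)\xi,f\ra w(s)\,ds.
\end{align*}
Both operators are bounded on $H$. In particular $\kappa$ is admissible.

Let $\xi\in\operatorname{Dom}G$ and $\varphi(s)=\la\Sigma(s)\xi,f\ra$. Then $\varphi'(s)=\la\Sigma(s)G\xi,f\ra$ and $\la G\xi,G^*e'\ra=\varphi(\tau)$. Therefore
\begin{align*}
A^{-1}WG\xi&=\la\xi,G^*e'\ra g+\varphi(\tau)A^{-1}g+\int_0^T\varphi'A^{-1}z\,ds,\\
W\xi-D\kappa\xi&=\la\xi,G^*e'\ra g+\int_0^T\varphi\,(z-Dw)\,ds.
\end{align*}
These two quantities are equal by \eqref{impulse}, which proves \eqref{syl}. Finally, since $\|v\|\le\delta^{-1}$, the sum of the two norms in the statement is at most
\[
\frac\varepsilon2+\Big(\|G^*e'\|+C_\tau\|f\|\sup_{0\le s\le T}\|\Sigma(s)\|\Big)\eta,
\]
which is less than $\varepsilon$ for $\eta$ small enough.
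\end{proof}

\subsection{Definition of the transformation}
If $\ker W_0=\{0\}$, Lemma \ref{lem1} (i) concludes the proof. Otherwise, let $(k_i)$ be an orthonormal basis of $\ker W_0$, and let $P$ be the orthogonal projection of $H$ onto $\ker W_0$. Since $W_0$ is onto, the map $\xi\mapsto(W_0\xi,P\xi)$ is an isomorphism from $H$ onto $X\times\ker W_0$. Fix $c_0>0$ such that
\begin{equation}\label{c0}
\|W_0\xi\|^2+\|P\xi\|^2\ge c_0^2\|\xi\|^2,\qquad\xi\in H.
\end{equation}

We construct by induction on $n\ge1$ vectors $e_n\in H$, orthonormal vectors $h_n=Dv_n$ with $v_n\in U_1$, and intertwining pairs $(W_n,\kappa_n)$. The vectors $e_n$ are given by the rule
\begin{equation}\label{rule}
\begin{array}{lll}
e_{2j-1}=k_j,&e_{2j}=W_0^*h_j\quad(j\ge1)&\text{ if }\dim\ker W_0=\infty,\\[1mm]
e_i=k_i\quad(1\le i\le m),&e_{m+j}=W_0^*h_j\quad(j\ge1)&\text{ if }\dim\ker W_0=m<\infty.
\end{array}
\end{equation}
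In both cases $e_n$ is determined by $h_1,\dots,h_{n-1}$, so it is known \emph{before} $h_n$ is chosen. Let $\eta_n$ be given by Lemma \ref{lem3} for $e=e_n$ and $\varepsilon=2^{-n-2}c_0$. The vectors of $N$ orthogonal to $h_1,\dots,h_{n-1}$ form a space of infinite dimension. By \eqref{compact}, it contains a unit vector $h_n$ with $\|A^{-1}h_n\|\le\eta_n$. Lemma \ref{lem3} then gives $(W_n,\kappa_n)$ with
\begin{equation}\label{close}
\|W_n-\la\cdot,e_n\ra h_n\|+\|\kappa_n-\la\cdot,e_n\ra v_n\|\le2^{-n-2}c_0.
\end{equation}
This completes the induction. We set
\begin{equation}\label{defW}
W=W_0+2\sum_{n\ge1}W_n,\qquad\kappa=\kappa_0+2\sum_{n\ge1}\kappa_n.
\end{equation}

Let us check that these series converge. By \eqref{rule}, the sequence $c(\xi)=(\la\xi,e_n\ra)_{n\ge1}$ is obtained by merging the two square summable sequences
\[
a(\xi)=(\la W_0\xi,h_j\ra)_j\qquad\text{and}\qquad b(\xi)=(\la\xi,k_i\ra)_i.
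\]
Hence $\sum c_n(\xi)h_n$ converges in $X$. By \eqref{below}, $\sum c_n(\xi)v_n$ converges in $U$. Both sums have norm at most $C\|\xi\|$. In view of \eqref{close}, the series in \eqref{defW} converge strongly to bounded operators on $H$. Identity \eqref{syl} passes to strong limits, and $\kappa-\kappa_0$ is bounded. Thus $(W,\kappa)$ is an intertwining pair.

\subsection{Invertibility of the transformation}
Consider first
\[
W_*=W_0+2\sum_{n\ge1}\la\cdot,e_n\ra h_n.
\]
Let $Y$ be the orthogonal complement of the family $(h_n)$ in $X$, and let $y(\xi)$ be the orthogonal projection of $W_0\xi$ onto $Y$. The triple $(y(\xi),a(\xi),b(\xi))$ represents $(W_0\xi,P\xi)$ in orthonormal coordinates. Consequently $\xi\mapsto(y(\xi),c(\xi))$ is an isomorphism from $H$ onto $Y\times\ell^2$, and by \eqref{c0}
\[
\|y(\xi)\|^2+\|c(\xi)\|^2\ge c_0^2\|\xi\|^2.
\]
We have $a(\xi)=\pi c(\xi)$, where $\pi\in\cL(\ell^2)$ extracts a subsequence, so that $\|\pi\|\le1$. If we identify $X$ with $Y\times\ell^2$ by means of $(h_n)$, then
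\[
W_*\xi=\big(y(\xi),\,(2I+\pi)c(\xi)\big).
\]
The operator $2I+\pi$ is invertible, and its inverse has norm at most $1$. Hence $W_*$ is an isomorphism and $\|W_*^{-1}\|\le1/c_0$. By \eqref{close}, $\|W-W_*\|\le c_0/2$, so $W$ is an isomorphism as well. Theorem \ref{main1} now follows from Lemma \ref{lem1} (i). \qed

\section{Obstructions to finite-time stabilization}

\subsection{Invariance of Weyl's law}
For an operator $G$ with compact resolvent, let $n_G(r)$ be the number of its eigenvalues of modulus at most $r$, counted with algebraic multiplicity.

\begin{thm}\label{main2}
Assume that $A$ is skew-adjoint and that $n_A(r)\sim cr^\alpha$ as $r\to\infty$, with $c>0$ and $\alpha>1$. Assume that $D\in\fS_p$ for some $p<2\alpha$. Then, for every linear feedback, $A_K$ has compact resolvent and
\[
n_{A_K}(r)\sim cr^\alpha\qquad\text{as }r\to\infty.
\]
In particular, \eqref{sys} has no linear stabilizer in any time $T$.
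\end{thm}

\begin{proof}
Fix $\lambda>0$ larger than the growth bound of $S$. Set $R=(\lambda-A)^{-1}$ and $R_K=(\lambda-A_K)^{-1}$. Since $A$ is skew-adjoint,
\begin{equation}\label{sR}
s_j(R)\sim(c/j)^{1/\alpha},\qquad\Re R=\lambda R^*R.
\end{equation}
In particular $R\in\fS_r$ for all $r>\alpha$. If $x=R_Ky$, then \eqref{fb} gives $(\lambda-A)(x-DKx)=y-\lambda DKx$. Hence
\begin{equation}\label{diff}
R_K-R=(I-\lambda R)\,D\,KR_K.
\end{equation}
As $KR_K$ is bounded, $R_K-R\in\fS_p$. Thus $R_K$ is compact, and
\[
r_*=\inf\{r>\alpha;\ R_K\in\fS_r\}
\]
is finite.

\smallskip
\emph{Step 1: if $R_K\in\fS_r$, then $KR_K\in\fS_{2r}$.} By admissibility and the choice of $\lambda$, there is a bounded self-adjoint operator $Q$ on $X$ such that
\[
\la Qx,x\ra=\int_0^\infty e^{-2\lambda s}\|KS(s)x\|^2ds,\qquad x\in\operatorname{Dom}A_K.
\]
Replacing $x$ by $e^{-\lambda t}S(t)x$ changes the lower limit of the integral to $t$. Differentiating at $t=0$, we obtain $\|Kx\|^2=2\Re\la Q(\lambda-A_K)x,x\ra$. With $x=R_Ky$, this reads
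\[
(KR_K)^*KR_K=R_K^*Q+QR_K,
\]
and the claim follows.

\smallskip
\emph{Step 2: $R_K-R\in\fS_q$ for some $q<\alpha$.} Let $r>r_*$. By Step 1, \eqref{diff} and (F1), we have $R_K-R\in\fS_q$ with $1/q=1/p+1/(2r)$. Since $p<2\alpha\le2r_*$, we have $1/p+1/(2r_*)>1/r_*$. So $q<r_*$ if $r$ is close enough to $r_*$. If $r_*>\alpha$, then both $R$ and $R_K-R$ belong to $\fS_{r'}$ for some $r'\in(\alpha,r_*)$, which contradicts the definition of $r_*$. Hence $r_*=\alpha$ and $q<\alpha$. Increasing $q$ if necessary, we may assume that
\[
\max(1,\alpha/2)<q<\alpha.
\]
This is where the assumption $\alpha>1$ is used.

\smallskip
\emph{Step 3: conclusion.} By \eqref{sR}, $\Re R\in\fS_q$. Hence $\Re R_K\in\fS_q$ by Step 2. According to (F3), write $R_K=M+V$, where $M=\sum_j\mu_j\la\cdot,e_j\ra e_j$ carries the nonzero eigenvalues of $R_K$ and $V$ is a Volterra operator. Since $\Re\mu_j=\la(\Re R_K)e_j,e_j\ra$, (F1) gives $\Re M\in\fS_q$. Therefore $\Re V\in\fS_q$, and $V\in\fS_q$ by (F4). It follows that
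\[
M-R=(R_K-R)-V\in\fS_q,
\]
so that $s_j(M-R)=O(j^{-1/q})=o(j^{-1/\alpha})$. By (F2) and \eqref{sR}, $s_j(M)\sim(c/j)^{1/\alpha}$. The nonzero singular values of $M$ are the numbers $|\lambda-\lambda_j|^{-1}$, where $\lambda_j$ runs over the eigenvalues of $A_K$. This gives $n_{A_K}(r)\sim cr^\alpha$. The last assertion follows from \eqref{entire}.
\end{proof}

\begin{Rk}
Both thresholds in Theorem \ref{main2} are sharp. The string \eqref{string} shows that the result fails for $\alpha=1$, with $D$ of rank one. For $\alpha>1$, consider infinitely many transport equations
\[
\partial_tx_j+\partial_sx_j=0\ \text{ for }0<s<l_j:=j^{-1/\alpha},\qquad x_j(t,0)+x_j(t,l_j)=u_j(t),
\]
with $X=\bigoplus_jL^2(0,l_j)$ and $U=\ell^2$. Here $A$ is skew-adjoint, with eigenvalues $i\pi(2k+1)/l_j$, so $n_A(r)\sim cr^\alpha$ for some $c>0$. Moreover $s_j(D)=\sqrt{l_j}/2$, so $D\in\fS_p$ for every $p>2\alpha$. The law $u_j=x_j(t,l_j)$ is a linear stabilizer in time $1$.
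\end{Rk}

\subsection{Equations of higher order in one dimension}
The next result covers the heat and Schr\"odinger equations on an interval or on a finite network, with controls at the nodes.

\begin{prop}\label{prop1D}
If $\dim U<\infty$ and $A^{-1}\in\fS_p$ for some $p<1$, then \eqref{sys} has no linear stabilizer in any time $T$.
\end{prop}

\begin{proof}
Assume that $S(T)=0$. By \eqref{entire} and \eqref{inverse}, $V=A_K^{-1}$ is a Volterra operator in $\fS_p$. By (F5) and the inequality $\log(1+t)\le t^p/p$, the entire function $(z-A_K)^{-1}=-V(I-zV)^{-1}$ is bounded by $C\exp(C|z|^p)$. By \eqref{entire}, it is bounded for $\Re z\ge0$. Since $p<1$, the Phragm\'en--Lindel\"of principle shows that it is also bounded for $\Re z\le0$. It is therefore constant. As it tends to $0$ when $z\to+\infty$, it vanishes, which is absurd.
\end{proof}

\section{Finite-time stabilization of semilinear systems}

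Let $f:X\to X$ be of class $C^1$, with $f(0)=0$ and $f'(0)=0$. We consider
\begin{equation}\label{nl}
\dot x=A(x-Du)+f(x).
\end{equation}
Its trajectories are defined by adding $A^{-1}f(x(s))$ to the integrand in \eqref{traj}. In order to cover all time-invariant feedback laws at once, we describe them by their closed-loop solutions.

\begin{defi}
A \emph{differentiable stabilizer in time $T$} for \eqref{nl} is a map $\Lambda$ from a neighborhood of $0$ in $X$ to $C_b(\R^+;X)\times L^2(\R^+;U)$, Fr\'echet differentiable at $0$ and with $\Lambda(0)=0$, such that for all small $x_0$
\begin{enumerate}
\item $\Lambda(x_0)=(x,u)$ is a trajectory of \eqref{nl} which starts from $x_0$ and vanishes for $t\ge T$;
\item $\Lambda(x(t))=(x(t+\cdot),u(t+\cdot))$ for all $t\ge0$.
\end{enumerate}
\end{defi}

Note that $\sup_t\|x(t)\|\le C\|x_0\|$ for small $x_0$, so the origin is stable.

\begin{thm}\label{main3}
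Assume that $A$ generates a group. Then \eqref{nl} has a differentiable stabilizer in time $T$ if and only if \eqref{sys} has a linear stabilizer in time $T$. In that case $\Lambda$ can be chosen of class $C^1$.
\end{thm}

\begin{proof}
Let $\Lambda$ be a differentiable stabilizer. Since $f'(0)=0$, the chain rule shows that the linear map $\Lambda'(0)$ has properties (1) and (2) for system \eqref{sys}. Its range, normed by $\|x(0)\|$, is a space $\cT$ as in $(C_T)$ on which $W_0$ is an isomorphism. Lemma \ref{lem1} gives a linear stabilizer in time $T$.

Conversely, let $(S,K)$ be a linear stabilizer in time $T$. For $y\in X$, consider the equation
\begin{equation}\label{back}
x(t)+\int_t^Te^{(t-s)A}f(x(s))\,ds=S(t)y,\qquad0\le t\le T.
\end{equation}
The left-hand side is a $C^1$ map of $x\in C([0,T];X)$, whose derivative at $0$ is the identity. Hence for small $y$ there is a unique small solution $x[y]$, and it is a $C^1$ function of $y$. We have $x[y](T)=0$, and we extend $x[y]$ by zero for $t\ge T$. Then $(x[y],KS(\cdot)y)$ is a trajectory of \eqref{nl}. Since $f(0)=0$, the function $x[y](t+\cdot)$ solves \eqref{back} with $S(t)y$ in place of $y$. So $x[y](t+\cdot)=x[S(t)y]$ for small $y$ and all $t\ge0$. Finally, $\Psi(y)=x[y](0)$ satisfies $\Psi(0)=0$ and $\Psi'(0)=I$, so $\Psi$ is a local diffeomorphism. The map defined by $\Lambda(\Psi(y))=(x[y],KS(\cdot)y)$ has the required properties.
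\end{proof}

\section{Application to the wave, heat and Schr\"odinger equations}

Let $\Omega\subset\R^d$ be a bounded connected open set with $C^\infty$ boundary and outer normal $\nu$. Let $\Gamma$ be a nonempty open subset of $\partial\Omega$. For $\sigma\ge0$, we denote by $U^\sigma$ the closure of $C_c^\infty(\Gamma)$ in $H^{-\sigma}(\partial\Omega)$. Thus $U^0=L^2(\Gamma)$, and $U^\sigma$ has infinite dimension if and only if $d\ge2$. Let $L=-\Delta$ with Dirichlet conditions. We recall that the harmonic extension $E$ is an isomorphism from $H^{-1/2}(\partial\Omega)$ onto the closed subspace of harmonic functions in $L^2(\Omega)$ \cite{LM}.

\subsection{The wave equation}
We consider $\partial_t^2y-\Delta y=0$ in $\Omega$, with state $x=(y,\partial_ty)$. For $d=2$, this is the Saint-Venant system for irrotational flows in a basin, linearized at rest. We treat two kinds of controls.
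\begin{enumerate}
\item[(D)] $y=u$ on $\partial\Omega$, with $u\in U^\sigma$. Here $X=L^2(\Omega)\times H^{-1}(\Omega)$, $A(y_0,y_1)=(y_1,-Ly_0)$ and $Du=(Eu,0)$.
\item[(N)] $\Gamma$ is a union of connected components of $\partial\Omega$, $\partial_\nu y+y=u$ on $\Gamma$, and $y=0$ on $\partial\Omega\setminus\Gamma$. Here
\[
X=\{y_0\in H^1(\Omega);\ y_0=0\text{ on }\partial\Omega\setminus\Gamma\}\times L^2(\Omega),\qquad
\|x\|^2=\int_\Omega(|\nabla y_0|^2+|y_1|^2)+\int_\Gamma|y_0|^2.
\]
The operator $A$ is the generator for $u=0$, and $Du=(y_0,0)$, where $y_0$ is the harmonic function satisfying the boundary conditions.
\end{enumerate}
The term $y$ in (N) only serves to make $A$ invertible. It does not affect the regularity of the control, since the trace of $y$ is continuous in time with values in $H^{1/2}(\Gamma)$. The string \eqref{string} is a linear stabilizer for (N) with $d=1$.

In both cases $A$ is skew-adjoint and satisfies \eqref{compact}. By Weyl's law,
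\begin{equation}\label{weyl}
n_A(r)\sim c_\Omega r^d,\qquad c_\Omega=2(2\pi)^{-d}\omega_d|\Omega|,
\end{equation}
where $\omega_d$ is the volume of the unit ball. Moreover $\|Du\|$ is equivalent to $\|u\|_{H^{-1/2}}$. In case (N), this follows from the Lax--Milgram lemma and the trace theorem.

We say that $T$ is a \emph{control time} in the following situations. In case (D), every state can be steered to $0$ in time $T$ by a control in $L^2((0,T)\times\Gamma)$. In case (N), the solution operator $M_T$ at time $T$ of the damped problem $u=-\partial_ty|_\Gamma$ satisfies $\|M_T\|<1$. Sharp geometric conditions for these properties are given in \cite{BLR}. If $\Gamma=\partial\Omega$, every large $T$ is a control time in both cases \cite{BLR,LT}.

\begin{thm}\label{main4}
Let $d\ge2$, and consider the wave equation with controls \textup{(D)} or \textup{(N)}.
\begin{enumerate}
\item[(i)] Let $U=U^\sigma$ with $0\le\sigma<1/(2d)$. For every linear feedback, $A_K$ has compact resolvent and $n_{A_K}(r)\sim c_\Omega r^d$. There is no linear stabilizer in any time.
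\item[(ii)] Let $U=U^{1/2}$, and let $T$ be a control time. There is $F\in\cL(X,U)$ such that the wave equation with the feedback law
\[
u=-\frac d{dt}F(y,\partial_ty)
\]
has a unique trajectory issued from any $x_0\in X$. It satisfies
\[
\sup_{t\ge0}\|x(t)\|+\|u\|_{L^2(\R^+;U)}\le C\|x_0\|,\qquad x(t)=0\quad\text{for }t\ge T.
\]
In case \textup{(D)}, the closed-loop system is isomorphic to the transport equation $\partial_tw=\partial_sw$, $w|_{s=T}=0$, in $L^2((0,T)\times\Gamma)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The singular values of the embedding of $H^{-\sigma}(\partial\Omega)$ into $H^{-1/2}(\partial\Omega)$ are of order $j^{-(1/2-\sigma)/(d-1)}$, by Weyl's law on $\partial\Omega$. Hence $D\in\fS_p$ for all $p>2(d-1)/(1-2\sigma)$. This bound is less than $2d$ exactly when $\sigma<1/(2d)$. By \eqref{weyl}, Theorem \ref{main2} applies with $\alpha=d$.

(ii) The operator $D$ is bounded below on a space of infinite dimension, so it is not compact, and (H1) holds. By Theorem \ref{main1} and Proposition \ref{propF}, it remains to check $(C_T)$.

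In case (D), controls in $L^2((0,T)\times\Gamma)$ produce states that are continuous in $X$ \cite[Chapter 10]{TW}, so Proposition \ref{propC} (a) applies. By reversibility, $(x,u)\mapsto u$ is an isomorphism from $\cT$ onto $L^2((0,T)\times\Gamma)$. It turns $\Sigma_0$ into the semigroup of the transport equation.

In case (N), we use Russell's argument \cite{Russell}. For $x_0\in X$ and $v\in L^2((0,T)\times\Gamma)$, consider the boundary condition $\partial_\nu y+y+\partial_ty=v$ on $\Gamma$. The energy identity
\[
\frac d{dt}\|x\|^2=2\Re\int_\Gamma(v-\partial_ty)\overline{\partial_ty}\le\int_\Gamma\big(|v|^2-|\partial_ty|^2\big)
\]
shows that $x\in C([0,T];X)$ and $u=v-\partial_ty\in L^2((0,T)\times\Gamma)$ depend continuously on $(x_0,v)$. Let $\cT$ be the space of these trajectories with $x(T)=0$, extended by zero and normed by $(\|x_0\|^2+\|v\|_{L^2}^2)^{1/2}$. Translations form a semigroup on $\cT$, as in the appendix.

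Let $J(y_0,y_1)=(y_0,-y_1)$. Given $\zeta\in X$, let $y^1$ and $y^2$ be the solutions with $v=0$ issued from $\zeta$ and $JM_T\zeta$. Then $y(t)=y^1(t)-y^2(T-t)$ corresponds to $v(t)=2(\partial_ty^2)(T-t)|_\Gamma$, which is square integrable. Its final state is $0$, and its initial state is $(I-JM_TJM_T)\zeta$. Since $\|M_T\|<1$, every initial state is obtained in this way.
\end{proof}

Combining Theorems \ref{main3} and \ref{main4}, we obtain for instance the following nonlinear statement, since $(y_0,y_1)\mapsto(0,\pm y_0^3)$ is of class $C^1$ on the energy space for $d\le3$.

\begin{Co}
Let $d\in\{2,3\}$, and consider $\partial_t^2y-\Delta y=\pm y^3$ with controls \textup{(N)}. For $U=H^{-1/2}(\Gamma)$, there is a differentiable stabilizer in every control time $T$. For $U=L^2(\Gamma)$, there is none in any time.
\end{Co}

\subsection{The heat and Schr\"odinger equations}
For these equations it is the one-dimensional case which is obstructed. The boundary condition is $y=u$ on $\partial\Omega$.

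\begin{thm}\label{main5}
Let $T>0$.
\begin{enumerate}
\item[(i)] The heat equation $\partial_ty=\Delta y$, with $X=L^2(\Omega)$ and $U=U^{1/2}$, has a linear stabilizer in time $T$ if and only if $d\ge2$.
\item[(ii)] Assume that the Schr\"odinger equation $\partial_ty=i\Delta y$ is null controllable in $X=H^{-1}(\Omega)$ with controls in $L^2((0,T)\times\Gamma)$. Then, with $U=U^{3/2}$, it has a linear stabilizer in time $T$ if and only if $d\ge2$.
\end{enumerate}
\end{thm}

The assumption in (ii) holds for every $T>0$ under the geometric control condition \cite{Lebeau}.

\begin{proof}
If $d=1$, then $\dim U\le2$ and $s_j(A^{-1})=O(j^{-2})$, so Proposition \ref{prop1D} applies. Let $d\ge2$.

(i) Here $A=-L$, and $D=E$ is bounded below on $U$, hence not compact. By \cite{LR}, every state can be steered to $0$ in any time $\tau>0$ by a control in $C_c^\infty((0,\tau)\times\Gamma)$. This gives (H2), and also $(C_T)$ by Proposition \ref{propC} (b). Theorem \ref{main1} applies.

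(ii) Here $A=-iL$ generates a group. By Green's formula, the harmonic extension with values in $H^{-1}(\Omega)$ is the transpose of the map
\[
\phi\in H^1_0(\Omega)\longmapsto-\partial_\nu L^{-1}\phi\in H^{3/2}(\partial\Omega).
\]
This map is bounded. It is also onto: by the trace theorem, every element of $H^{3/2}(\partial\Omega)$ is the normal derivative of some $w\in H^3(\Omega)$ with $w=\Delta w=0$ on $\partial\Omega$. Hence $D$ is bounded and bounded below on $U^{3/2}$, and so it is not compact. Controls in $L^2((0,T)\times\Gamma)$ produce states that are continuous in $X$ \cite[Chapter 10]{TW}. We conclude by Proposition \ref{propC} (a) and Theorem \ref{main1}.
\end{proof}

\section*{Appendix: Proof of Proposition \ref{propC}}

Each pair $(x_0,u)\in X\times\cU$ determines a trajectory on $[0,T]$. In case (a), we add $e^{tA}x_0$ to the trajectory given by the assumption. In case (b), we take
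\[
x(t)=Du(t)+e^{tA}\big(x_0-Du(0)\big)-\int_0^te^{(t-s)A}D\dot u(s)\,ds.
\]
The trajectory is unique, since $x_0=0$ and $u=0$ imply $x=0$. By the closed graph theorem, $(x_0,u)\mapsto x$ is bounded from $X\times\cU$ to $C([0,T];X)$. Hence the pairs with $x(T)=0$ form a closed subspace of $X\times\cU$. Extending $x$ and $u$ by zero, we identify this subspace with a Hilbert space $\cT$ of trajectories on $\R^+$, continuously embedded in $C_b(\R^+;X)\times L^2(\R^+;U)$.

In these coordinates, $\Sigma_0(t)(x_0,u)=(x(t),u(t+\cdot))$. The function $x$ is continuous, and left translations form a semigroup on $\cU$. In case (b), this uses the condition $u(T)=0$, which ensures that the extension by zero lies in $H^1(\R^+;U)$. Thus $\Sigma_0$ is a semigroup on $\cT$. By assumption, every $x_0\in X$ is the initial state of an element of $\cT$. \qed

\end{document}
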